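\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\Sk}{\mathcal{S}_A}
\newcommand{\rS}{\overline{\mathcal{S}}_A}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Pin}{\mathring{\mathcal{P}}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
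\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Local structure and representation type of reduced stated skein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, up to Morita equivalence, the completions of reduced stated skein algebras at odd roots of unity. We do so at every point of the center for every essential marked surface, and over every irreducible character for every unmarked surface. We deduce which blocks of weight and semi-weight representations are finite, tame or wild, and we list the indecomposable objects in the first two cases. We answer the same question over the reducible characters of all unmarked surfaces except the four-holed sphere and the two-holed torus. This extends and corrects a theorem of Karuo and Korinman.
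\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background on the representations of reduced stated skein algebras}

A \textit{marked surface} $\bS=(\Sigma,\mathcal{A})$ is a compact oriented surface with finitely many disjoint intervals in its boundary, the \textit{boundary edges}. Our surfaces are connected. We call $\bS$ \textit{essential} if $\mathcal{A}\neq\emptyset$ and \textit{unmarked} otherwise, and $\Sigma_{g,n}$ is the unmarked surface of genus $g$ with $n$ boundary components. The boundary components without an edge form the set $\Pin$ of \textit{inner punctures}.

Fix a root of unity $A^{1/2}$ of odd order $N\geq 3$. The reduced stated skein algebra $\rS(\bS)$ of \cite{CL} is the Kauffman bracket skein algebra $\Sk(\Sigma)$ when $\bS$ is unmarked. Its center $Z$ contains the image $Z^0$ of the Frobenius morphism. Write $\widehat X$ and $X$ for their maximal spectra. A point $x\in X$ gives an $\SL_2$ local system (only its character if $\bS$ is unmarked), with a holonomy $M_p$ around each $p\in\Pin$. A point $\hx\in\widehat X$ above $x$ also gives a value $h_p$ to the peripheral curve $\gamma_p$. It satisfies $T_N(h_p)=\pm\tr M_p$, where $T_N$ is the Chebyshev polynomial.

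A finite dimensional module is a \textit{weight} module if $Z$ acts semisimply on it, and a \textit{semi-weight} module if $Z^0$ does. Both categories split over $\widehat X$ into blocks, denoted by $\cC_{\hx}$ and $\overline{\cC}_{\hx}$ respectively. Karuo and Korinman posed the following problem for all marked surfaces \cite[Problem 1.1]{KK1}.

\begin{problem}\label{problem}
Describe the indecomposable objects of $\cC_{\hx}$ and $\overline{\cC}_{\hx}$ for every $\hx\in\widehat X$.
\end{problem}

At a point of the Azumaya locus, $\cC_{\hx}$ is semisimple with one simple object. This locus is dense \cite{FKL1,Ko1} and was studied in \cite{GJS,FKL3,KK2,Ko2,Yu}. The centers and PI-degrees of the related quantum graph algebras were computed in \cite{BFR}. The closest result to ours is \cite[Theorem 1.2]{KK1}. It concerns the essential surfaces that have no inner puncture or have two edges on one boundary component. Its extension to surfaces with a single boundary edge is conjectured in \cite[Section 8.4]{KK1}.

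\subsection{Main results}

Call $p\in\Pin$ \textit{critical} at $\hx$ if $T_N'(h_p)=0$, that is, if $T_N(h_p)=\pm2$ and $h_p\neq\pm2$. Let $\Pin_2$ be the set of critical punctures with $M_p=\pm1$, let $\Pin_1$ be the set of the other critical punctures, and put
$$m:=|\Pin_2|,\qquad l:=|\Pin_1|.$$
For $a,b,c$ in a commutative algebra $\cO$, let $\mathscr{C}(a,b,c)$ be the Clifford algebra of rank $8$ over $\cO$ with generators $\xi,\eta,\zeta$ and relations
$$\xi^2=a,\quad \eta^2=b,\quad \xi\eta+\eta\xi=c,\quad \zeta^2=1,\quad \zeta\xi=-\xi\zeta,\quad \zeta\eta=-\eta\zeta.$$
For indeterminates $a,b,c$ this is the conifold algebra \cite{LBS}. Over $\C$, set
$$\mathscr{B}:=\mathscr{C}(0,0,0),\qquad \mathscr{B}_0:=\mathscr{B}/(\xi\eta),\qquad \mathscr{D}:=\C[t]/(t^2).$$
As in \cite{KK1}, let
$$\Delta:=\{S,P\}\sqcup\{(k,k+1),(k+1,k)\}_{k\geq1}\sqcup\big(\{(k,k)\}_{k\geq1}\times\C\mathbb{P}^1\big).$$
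Here $S$ and $P$ stand for a simple and a projective module, and the other labels index the non-simple indecomposable Kronecker modules. Let $\overline\Delta$ be a second copy of $\Delta$. The words tame and wild are used in the sense of Drozd. In particular, a list of the objects of a wild category would classify pairs of matrices up to simultaneous conjugacy.

\begin{theorem}\label{main}
Let $\hx\in\widehat X$ lie above $x$. Suppose that $\bS$ is essential, or that $\bS$ is unmarked and $x$ is irreducible.
\begin{enumerate}
\item The completed local ring $\cO_x$ of $X$ is regular. It has a regular system of parameters containing elements $a_p,b_p,c_p$ $(p\in\Pin_2)$ and $\delta_p$ $(p\in\Pin_1)$ such that the completion of $\rS(\bS)$ at $\hx$ is Morita equivalent, over $\cO_x$, to the tensor product of $\cO_x$-algebras
\begin{equation}\label{eq_standard}
\bigotimes_{p\in\Pin_2}\mathscr{C}(a_p,b_p,c_p)\otimes\bigotimes_{p\in\Pin_1}\cO_x[t_p]/(t_p^2-\delta_p).
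\end{equation}
\item $\overline{\cC}_{\hx}$ and $\cC_{\hx}$ are equivalent to the categories of finite dimensional modules over $\mathscr{B}^{\otimes m}\otimes\mathscr{D}^{\otimes l}$ and $\mathscr{B}_0^{\otimes m}$ respectively.
\item $\overline{\cC}_{\hx}$ has one indecomposable object if $2m+l=0$ and two if $2m+l=1$. It is tame if $2m+l=2$, with indecomposable objects indexed by $\Delta$ if $(m,l)=(0,2)$ and by $\Delta\sqcup\overline\Delta$ if $(m,l)=(1,0)$. It is wild if $2m+l\geq3$.
\item $\cC_{\hx}$ has one indecomposable object if $m=0$. It is tame if $m=1$, with indecomposable objects indexed by $(\Delta\sqcup\overline\Delta)\setminus\{P,\overline P\}$. It is wild if $m\geq2$.
\item $\overline{\cC}_{\hx}$ has $2^m$ simple objects and $2^m$ indecomposable projective objects. The point $\hx$ is Azumaya if and only if it is a smooth point of $\widehat X$, if and only if $m=0$.
\end{enumerate}
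\end{theorem}

Item (1) describes all finite dimensional modules supported at $\hx$, whether semi-weight or not.

The theorem removes the hypothesis on the surface from \cite[Theorem 1.2]{KK1}, and it corrects items (2)--(4) of that statement. The argument there takes every indecomposable module over a tensor product to be a tensor product. This already fails for $\mathscr{D}\otimes\mathscr{D}$, which has infinitely many indecomposable modules instead of four. The classification by colorings in \cite{KK1} is therefore complete only when $m+l\leq1$. Also, for $m\geq1$ there are infinitely many indecomposable weight modules, and not $4^m$. With these corrections, the conjecture of \cite[Section 8.4]{KK1} holds. The results that we quote from \cite{KK1} do not depend on the statements being corrected.

Our second theorem deals with the reducible characters. We call $x$ \textit{central} if it is the character of a representation with values in $\{\pm1\}$.

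\begin{theorem}\label{main2}
Let $\bS=\Sigma_{g,n}$ and let $\hx$ lie above a reducible character $x$.
\begin{enumerate}
\item If $2g-2+n\geq3$, then $\cC_{\hx}$ and $\overline{\cC}_{\hx}$ are wild.
\item For $\Sigma_{2,0}$, the category $\cC_{\hx}=\overline{\cC}_{\hx}$ is wild if $x$ is central. Otherwise $\hx$ is Azumaya.
\item For $\Sigma_{1,0}$, the category $\cC_{\hx}=\overline{\cC}_{\hx}$ is equivalent to that of $\mathscr{B}_0$-modules if $x$ is central. Otherwise $\hx$ is Azumaya.
\item For $\Sigma_{1,1}$, items (2)--(4) of Theorem \ref{main} hold with $(m,l)$ replaced by $(0,0)$ if the puncture is not critical, by $(0,1)$ if it is critical and $x$ is not central, and by $(1,0)$ if it is critical and $x$ is central.
\end{enumerate}
\end{theorem}

For $n\leq3$, the algebra $\Sk(\Sigma_{0,n})$ is a polynomial ring in peripheral curves. Its weight modules are semisimple, and its fibers over $Z^0$ are products of tensor powers of $\mathscr{D}$. So for every marked surface other than $\Sigma_{0,4}$ and $\Sigma_{1,2}$, each block in Problem \ref{problem} is either classified or proved to be wild. For these two surfaces we treat the irreducible characters and leave the reducible ones open.

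\begin{corollary}\label{coro}
An essential marked surface has a wild block of semi-weight modules if and only if it has at least two inner punctures.
\end{corollary}

Theorem \ref{main2}(1) implies that no point above a reducible character is Azumaya when $2g-2+n\geq 3$. In this range it contradicts \cite[Theorems 1.2 and 1.5(4)]{KK2}, while item (2) agrees with \cite{KK2} in genus two. Remark \ref{remark_check} gives an independent check.

The proofs go as follows. On an essential surface we invert an arc, as in \cite{Mu}, and split off either $U_q\mathfrak{sl}_2$ or a polynomial ring. This replaces the gluing of punctured bigons in \cite{KK1} and needs no second boundary edge. We reach unmarked surfaces by taking invariants under the small quantum group and then under $\SL_2$, a two-step method of \cite{GJS}. Over irreducible characters, a surface braid group argument shows that the first step is a Morita equivalence. Over diagonal characters, a grading like the one in \cite{BCGP} produces wild quotients.

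\subsection{Plan of the paper}
Section \ref{sec_skein} recalls the skein algebras and their classical moduli spaces. Section \ref{sec_standard} studies the algebras \eqref{eq_standard} and $U_q\mathfrak{sl}_2$. Sections \ref{sec_cut}, \ref{sec_irr} and \ref{sec_red} treat essential surfaces, irreducible characters and reducible characters respectively. Section \ref{sec_final} completes the proofs.

\section{Reduced stated skein algebras and classical moduli spaces}\label{sec_skein}

\begin{convention}
We put $q:=A^2$ and write $y\doteq y'$ for equality up to a power of $A^{1/2}$. The disc with a single boundary edge is excluded. Let $\mathscr{A}$ be an algebra that is finite over an affine central subalgebra, and let $\cO$ be the completion of this subalgebra at a point. Then $\mathscr{A}\otimes\cO$ is the product of the completions of $\mathscr{A}$ at the points of its center above the given point. We call them the \textbf{local factors} of $\mathscr{A}$.
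\end{convention}

\subsection{Center and Azumaya locus}

The Frobenius morphism $Fr:\overline{\mathcal{S}}_{+1}(\bS)\xrightarrow{\cong}Z^0$ threads $T_N$ along framed links and replaces a stated arc by $N$ parallel copies \cite{BW,KQ}. For a marked boundary component $\partial$, let $\alpha_\partial$ be the product of its corner arcs with states $+$. It is a unit.

\begin{theorem}\label{known}
\begin{enumerate}
\item \textup{(\cite{FKL1,FKL2,Ko1})} $\rS(\bS)$ is an affine domain, finite over $Z^0$. Its center is obtained from $Z^0$ by adjoining the $\gamma_p$ and the $\alpha_\partial$, with the relations $T_N(\gamma_p)=Fr(\gamma_p)$ and $\alpha_\partial^N=Fr(\alpha_\partial)$. If $2g-2+n>0$, the PI-degree of $\Sk(\Sigma_{g,n})$ is $N^{3g-3+n}$.
\item \textup{(\cite[Corollary 5.12]{KK1}, after \cite{MNTY,Ko2})} If $\bS$ is essential and $\Pin=\emptyset$, then $\rS(\bS)$ is Azumaya.
\item \textup{(\cite{GJS,FKL3})} The irreducible characters of a closed surface are smooth Azumaya points.
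\end{enumerate}
\end{theorem}

\subsection{Muller algebras}

Let $\bS$ be essential, and contract each boundary edge to a marked point. By \cite[Theorem 5.2]{LY}, $\rS(\bS)$ is Muller's skein algebra of diagrams with all states $+$, localized at the corner arcs. We use the following facts from \cite{Mu}.

The simple diagrams form a basis of Muller's algebra, and a contractible arc is zero. The algebra is graded by the numbers $d_v$ of endpoints at the marked points $v$. The product is $DD'=A^{\langle D,D'\rangle/2}\,D\cup D'$, with $D$ lying above $D'$. Here $\langle D,D'\rangle$ is a sum over the pairs formed by an end of $D$ and an end of $D'$ at the same marked point. A pair counts $+1$ if the end of $D$ comes first in the linear order around that point, and $-1$ otherwise.

For an arc $e$, the element $e^N\doteq Fr(e)$ is central. For any diagram $D$ and large $j$, the product $e^jD$ is a combination of diagrams that do not cross $e$. This gives the following lemma, which also holds at $A^{1/2}=1$.

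\begin{lemma}[\cite{Mu}]\label{basis}
$\rS(\bS)[e^{-1}]$ has a basis formed by the simple diagrams that do not cross $e$, where $e$ and the corner arcs may have any integer multiplicity.
\end{lemma}

\subsection{Classical moduli spaces}

If $\bS$ is unmarked, $X$ is the $\SL_2$ character variety. When $\partial\Sigma\neq\emptyset$ we fix this identification by a framing of $\Sigma$: a simple closed curve $c$ of winding number $w(c)$ is the function $(-1)^{w(c)}\tr\rho(c)$ \cite{Ba}.

If $\bS$ is essential, $X$ parametrizes local systems with a unimodular basis at each marked point, such that transport along a corner arc takes the first vector at one end to a multiple of the second vector at the other end \cite[Corollary 3.3]{KK1}. The first vectors determine the second ones. Hence $X\times\SL_2$ is an open subset of $\Hom(\pi_1\Sigma,\SL_2)\times(\C^2)^{\mathcal{A}}$. Up to sign, the value of an arc is the determinant of the vectors at its two ends, compared by transport along the arc.

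Put $\delta_p:=\tr(M_p)^2-4=T_N(\gamma_p)^2-4$, and let $J_p$ be the ideal generated by the entries of $M_p-M_p^{-1}$. For an irreducible character $x$, we define $M_p\in\SL_2(\cO_x)$ by a formal section of the principal $\operatorname{PGL}_2$-bundle of irreducible representations.

Suppose that two arcs $e,f$ bound a bigon punctured only by $p$. Let $\lambda_1,\lambda_2$ be the loops around $p$ at its two vertices. Where $f\neq0$, the vectors at the vertices form a basis. Up to sign, $\lambda_1/f$ and $\lambda_2/f$ are the off-diagonal entries of $M_p$ in this basis, and $e/f$ is a diagonal entry. So in $Z^0[f^{-N}]$ we have
\begin{equation}\label{eq_J}
J_p=(\lambda_1^N,\ \lambda_2^N,\ e^{2N}-f^{2N}).
\end{equation}

\begin{lemma}\label{transversal}
Let $\hx$ be as in Theorem \ref{main}. Then $X$ is smooth at $x$. If $J_p\cO_x=(a_p,b_p,c_p)$ for each $p\in\Pin_2$, then these elements and the $\delta_p$, $p\in\Pin_1$, have linearly independent differentials at $x$.
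\end{lemma}

\begin{proof}
On $\SL_2$, the entries of $M-M^{-1}$ generate the maximal ideal at $\pm1$, and $d\tr\neq0$ at all other points. If $\bS$ is essential, the loops $\gamma_p$ are part of a free basis of $\pi_1\Sigma$. So $(M_p)_p$ is a submersion on the smooth variety $X\times\SL_2$. The claim follows because $J_p$ and $\delta_p$ are invariant under conjugation.

At an irreducible character, $X$ is smooth with tangent space $H^1(\Sigma;\mathfrak{sl}_2)$. This space surjects onto $\bigoplus_pH^1(\gamma_p;\mathfrak{sl}_2)$, since $H^2(\Sigma,\partial\Sigma;\mathfrak{sl}_2)\cong H_0(\Sigma;\mathfrak{sl}_2)=0$. The component at $p$ of this map is $dM_p$ if $M_p=\pm1$, and is $d\tr M_p$ otherwise.
\end{proof}

\section{Standard orders and representations of $U_q\mathfrak{sl}_2$}\label{sec_standard}

\subsection{Standard orders}

\begin{definition}[Standard algebras]
Let $\cO$ be a complete local algebra with residue field $\C$. Suppose that for each $p$ in a finite set we are given an ideal $J_p\subset\cO$, an element $\delta_p\in\cO$ and a number $h_p$. Let $\Pin_2$ (resp.\ $\Pin_1$) be the set of critical $p$ with $J_p\neq\cO$ (resp.\ $J_p=\cO$). An $\cO$-algebra is \textbf{standard} if it is Morita equivalent over $\cO$ to an algebra of the form \eqref{eq_standard} with $(a_p,b_p,c_p)=J_p$ for all $p\in\Pin_2$.
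\end{definition}

This property is preserved by local base change and by passing to the opposite algebra. It is also preserved by tensor products, the sets of punctures being joined.

Consider $\C[\gamma]$ over $\C[T_N(\gamma)]$, with $\delta=T_N(\gamma)^2-4$. Its local factor at $\gamma=h$ is
\begin{equation}\label{eq_poly}
\cO\ \text{ if $h$ is not critical},\qquad \cO[t]/(t^2-\delta)\ \text{ if $h$ is critical}.
\end{equation}
Indeed, a critical $h$ is a double root of $\delta$, so $\delta$ is the square of a uniformizer $t$ of $\C[[\gamma-h]]$.

\subsection{Representation type}

\begin{proposition}\label{type}
The module categories of $\mathscr{B}^{\otimes m}\otimes\mathscr{D}^{\otimes l}$ and $\mathscr{B}_0^{\otimes m}$ are as described in items (3) and (4) of Theorem \ref{main}.
\end{proposition}

\begin{proof}
The quiver of $\mathscr{B}$, and of $\mathscr{B}_0$, has the two vertices $\zeta=\pm1$ and two arrows in each direction. The quiver of $\mathscr{D}$ is a loop. So the quivers of our two algebras have $2^m$ vertices, each with $r$ incoming and $r$ outgoing arrows, where $r=2m+l$ and $r=2m$ respectively.

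For an algebra with radical square zero, the non-simple indecomposable modules correspond to those of the separated quiver \cite[Section X.2]{ARS}. The algebra is wild unless that quiver is a union of Dynkin and Euclidean quivers. Here the separated quiver is $r$-regular. For $r\geq3$ each of its components has more edges than vertices, so our algebra has a wild quotient.

The cases $r\leq1$ are $\C$ and $\mathscr{D}$. For $r=2$, the algebras $\mathscr{D}^{\otimes2}$ and $\mathscr{B}$ are self-injective, with socle equal to the square of the radical. So their non-projective indecomposable modules are those of $\C[s,t]/(s,t)^2$ and of $\mathscr{B}_0$. The separated quivers are one and two Kronecker quivers respectively, and Kronecker's classification gives the lists. For $\mathscr{B}$ this is Suter's computation \cite{Su}.
\end{proof}

The next lemma adapts an argument of Geiss \cite{Ge} to families that need not be flat.

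\begin{lemma}\label{closed}
Let $V\subset\widehat X$ be closed and irreducible. If $\cC_{\hx}$ is wild on a dense open subset of $V$, then it is wild on all of $V$.
\end{lemma}

\begin{proof}
By \cite{Ge}, a finite dimensional algebra is wild if and only if, for some $d$ and $s$, the variety of its representations on $\C^d$ with $\dim\End\geq s$ has dimension greater than $d^2-s+d$.

Let $\mathcal{R}$ be the variety of pairs formed by a point $\hx$ and such a representation of $\rS(\bS)/\hx\rS(\bS)$. Consider the points at which the fiber of $\mathcal{R}\to\widehat X$ has local dimension greater than $d^2-s+d$. They form a closed $\operatorname{GL}_d$-stable set, so their image in $\mathcal{R}/\!/\operatorname{GL}_d$ is closed. The ring of invariants is generated over $Z$ by traces. These are integral over $Z$, because every element of $\rS(\bS)$ is. Hence $\mathcal{R}/\!/\operatorname{GL}_d\to\widehat X$ is finite, and the image of our set in $\widehat X$ is closed.

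The wild locus is therefore a countable union of closed sets. Since $\C$ is uncountable, one of them contains $V$.
\end{proof}

\subsection{The quantum enveloping algebra}

Let $U$ be generated by $E,F,K^{\pm1}$ and a central element $\gamma$, with the relations
\begin{equation}\label{eq_U}
KE=q^2EK,\quad KF=q^{-2}FK,\quad EF=\gamma+q^{-1}K+qK^{-1},\quad FE=\gamma+qK+q^{-1}K^{-1}.
\end{equation}
This is $U_q\mathfrak{sl}_2$ with $F$ rescaled. By \cite{DCK}, $U^0:=\C[E^N,F^N,K^{\pm N}]$ is a central Hopf subalgebra and the center of $U$ is $U^0[\gamma]$, with the relation
\begin{equation}\label{eq_center}
E^NF^N=T_N(\gamma)+K^N+K^{-N}.
\end{equation}
We regard $U$ as having one puncture, with $J:=(E^N,F^N,K^{2N}-1)$ and $\delta:=T_N(\gamma)^2-4$.

\begin{proposition}\label{prop_U}
All local factors of $U$ over $U^0$ are standard.
\end{proposition}

\begin{proof}
Let $\widehat U$ be a local factor over $(\cO,\mm)$, at $\gamma=h$. Its center $\widehat Z$ is given by \eqref{eq_poly}. The algebra $U[E^{-1}]=\C\langle E^{\pm1},K^{\pm1}\rangle[\gamma]$ is Azumaya, and so is $U[F^{-1}]$. So we may assume that $E^N,F^N\in\mm$.

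Choose $\kappa\in\cO$ with $\kappa^N=K^N$. Write $K=\sum_{i\in\Z/N}\kappa q^{2i}\epsilon_i$ with orthogonal idempotents $\epsilon_i$. Then
$$E\epsilon_i=\epsilon_{i+1}E,\quad FE\epsilon_i=\phi_i\epsilon_i,\quad EF\epsilon_{i+1}=\phi_i\epsilon_{i+1},\qquad \phi_i:=\gamma+\kappa q^{2i+1}+\kappa^{-1}q^{-2i-1}.$$
The elements $E^s\epsilon_i$ and $F^s\epsilon_i$ with $0\leq s<N$ span $\widehat U$ over $\widehat Z$. When $\phi_i$ is a unit, $\epsilon_i$ and $\epsilon_{i+1}$ are equivalent.

At most two of the $\phi_i$ are not units. By \eqref{eq_center}, there are two exactly when $K^N\equiv\pm1$ modulo $\mm$ and $h\neq\pm2$, that is, when the puncture lies in $\Pin_2$. If there is at most one, then $\epsilon_0$ is a full idempotent with $\epsilon_0\widehat U\epsilon_0\cong\widehat Z$, and we are done.

Suppose that $\phi_i$ and $\phi_j$ are the two non-units, with $j=i+d$ and $0<d<N$. Then $\epsilon:=\epsilon_i+\epsilon_j$ is full. Let $\kappa_0$ be the residue of $\kappa$. The ring $\C[[\kappa-\kappa_0,\gamma-h]]$ has an involution $y\mapsto\overline y$ that fixes $\kappa$ and negates $\sqrt\delta$. Its invariants map into $\cO$. The involution fixes $\prod_s\phi_s=T_N(\gamma)+\kappa^N+\kappa^{-N}$, whose prime factors are $\phi_i$ and $\phi_j$. Since $h\neq\pm2$, the linear term of $\phi_i$ involves both variables, so $\overline\phi_i$ is not associated to $\phi_i$. Hence $\overline\phi_i=w\phi_j$ for a unit $w$.

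Consider the units $u:=\phi_{i+1}\cdots\phi_{j-1}$ and $v:=\phi_{j+1}\cdots\phi_{i+N-1}$, and set
$$\xi:=E^d\epsilon_i+E^{N-d}\epsilon_j,\qquad \eta:=u^{-1}F^d\epsilon_j+wv^{-1}F^{N-d}\epsilon_i,\qquad \zeta:=\epsilon_i-\epsilon_j.$$
In $\epsilon\widehat U\epsilon$ these elements satisfy the relations of $\mathscr{C}(a,b,c)$ with
$$a=E^N,\qquad b=\frac{w}{uv}F^N,\qquad c=\phi_i+\overline\phi_i.$$
Both $c$ and the unit $w/uv=\phi_i\overline\phi_i/\prod_s\phi_s$ are invariant, so $a,b,c\in\cO$. By \eqref{eq_center} we have $\delta\in\mm^2$, so $\gamma+\overline\gamma\equiv2h$ modulo $\mm^2$. Thus $c$ is a non-zero multiple of $\kappa-\kappa_0$ modulo $\mm^2$, and $(a,b,c)=\mm=J\cO$.

The image of $\mathscr{C}(a,b,c)\to\epsilon\widehat U\epsilon$ contains $\eta\xi\epsilon_i+\xi\eta\epsilon_j=\phi_i\epsilon$. It therefore contains $\widehat Z\epsilon$, and the spanning set above shows that the map is onto. Both sides are torsion-free over $\cO$. Over the fraction field of $\cO$ the Clifford algebra is simple, because $c^2-4ab$ is not a square. So the map is injective.
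\end{proof}

\section{Cutting marked surfaces along arcs}\label{sec_cut}

This section proves the following theorem.

\begin{theorem}\label{thm_essential}
If $\bS$ is essential, all local factors of $\rS(\bS)$ over $Z^0$ are standard.
\end{theorem}

Let $\mathbf{m}_1$ and $\mathbb{D}_1$ be the once-punctured monogon and bigon. In $\mathbb{D}_1$ we have the sides $e,f$ and the loops $\lambda_1,\lambda_2$. The first lemma is a form of \cite[Theorem 4.2]{KK1}.

\begin{lemma}\label{bigon}
The assignments $K=ef^{-1}$, $E=\lambda_1e^{-1}$, $F=f^{-1}\lambda_2$ and $\gamma=\gamma_p$ identify $U$ with the part of total degree zero of $\rS(\mathbb{D}_1)$. They identify $U^0$ with that of $Z^0$.
\end{lemma}

\begin{proof}
The arcs $e$ and $f$ commute and $ef$ is central. Also $K\lambda_1=q^{\pm2}\lambda_1K$ and $K\lambda_2=q^{\mp2}\lambda_2K$. The two loops cross twice, and one of the four resolutions consists of contractible arcs. For a suitable numbering of the vertices, the other three give
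\begin{equation}\label{eq_exchange}
\lambda_1\lambda_2=q^{-1}e^2+qf^2+\gamma_pef,\qquad \lambda_2\lambda_1=qe^2+q^{-1}f^2+\gamma_pef.
\end{equation}
These are the last two relations of \eqref{eq_U}. The identity $E(FE)=(EF)E$ then fixes the sign above. Up to scalars, the monomials $E^iK^j\gamma^k$ and $F^iK^j\gamma^k$ are the basis diagrams of total degree zero. The same holds at $A^{1/2}=1$.
\end{proof}

Now let $\bS\neq\mathbf{m}_1$ be essential and let $p\in\Pin$. Choose a corner arc $f$ and push it across $p$ to get an arc $e$. Then $e$ and $f$ bound a punctured bigon, \emph{whose two vertices may be the same marked point}. Let $\bS'$ be the complement of this bigon. Let $\bS''$ be the complement of the punctured monogon bounded by $\lambda:=\lambda_1$. In $\bS''$ the base point of $\lambda$ splits into two distinct marked points $v',v''$, joined by the corner arc $\lambda$. We let $v'$ be the one that comes first, and write $d',d''$ for the two degrees.

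Regluing diagrams gives a linear map $\iota$ from the algebra of a cut surface to the corresponding localization of $\rS(\bS)$. For homogeneous elements it satisfies
\begin{equation}\label{eq_twist}
\iota(y)\iota(y')=A^{\omega(y,y')/2}\iota(yy').
\end{equation}
Here $\omega$ counts, with signs, the pairs of ends at distinct marked points that become identified. It is a skew-symmetric bilinear form in the degrees.

\begin{lemma}\label{chart1}
There is an isomorphism $\rS(\bS')\otimes U\cong\rS(\bS)[e^{-1}]$ which takes $Z^0(\bS')\otimes U^0$ onto $Z^0(\bS)[e^{-N}]$.
\end{lemma}

\begin{proof}
Cut along $e$. The map $\iota$ is multiplicative on $\rS(\bS')$, because distinct marked points of $\bS'$ remain distinct. It is multiplicative on $U\subset\rS(\mathbb{D}_1)$, because the degrees of $U$ lie on the line $\Z(1,-1)$, where $\omega$ vanishes. By Lemma \ref{basis}, the product map $\rS(\bS')\otimes U\to\rS(\bS)[e^{-1}]$ is a linear bijection.

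By \eqref{eq_twist}, there is an integral linear form $\psi$ in the degrees of $\bS'$ with $yz=A^{j\psi(y)}zy$ for all homogeneous $y\in\rS(\bS')$ and all $z\in U$ of degree $(j,-j)$. In particular $K$ commutes with $\rS(\bS')$. We also have $Kz=A^{4j}zK$. Choose an integer $\nu$ with $4\nu\equiv-1\pmod N$. Then $y\mapsto yK^{\nu\psi(y)}$ is an algebra morphism whose image commutes with $U$. So
$$y\otimes z\mapsto yK^{\nu\psi(y)}z$$
is an isomorphism of algebras.

The degrees of $Z^0(\bS')$ are divisible by $N$, so for its elements $K^{\nu\psi(y)}$ is a unit of $U^0$. The last assertion follows from Lemma \ref{basis} at $A^{1/2}=1$.
\end{proof}

\begin{lemma}\label{chart2}
$\rS(\bS)[\lambda^{-1}]$ is isomorphic to the subalgebra of $\rS(\bS'')[\gamma_p]$ where $d'$ is even. The isomorphism takes $Z^0(\bS)[\lambda^{-N}]$ onto the even part of $Z^0(\bS'')[T_N(\gamma_p)]$.
\end{lemma}

\begin{proof}
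By Lemma \ref{basis}, $\iota:\rS(\bS'')[\gamma_p]\to\rS(\bS)[\lambda^{-1}]$ is a linear bijection. In this case
$$\omega(y,y')=d'(y)d''(y')-d''(y)d'(y').$$
In $\bS''$ the arc $\lambda$ is last at $v'$ and first at $v''$. So $\lambda y=A^{\langle\lambda,y\rangle}y\lambda$, with $\langle\lambda,y\rangle=d''(y)-d'(y)$.

Let $\Psi(y):=y\cup\lambda^{d'(y)}$ be the diagram obtained from $y$ by adding $d'(y)$ copies of $\lambda$. We have
$$d'(y)\langle\lambda,y'\rangle-d'(y')\langle\lambda,y\rangle=\omega(y,y'),$$
and hence $\Psi(y)\Psi(y')=A^{\omega(y,y')/2}\Psi(yy')$. So $\Psi\iota^{-1}$ is an algebra morphism. The map $\Psi$ doubles $d'$ and is a bijection onto the even part. The same argument applies to the Frobenius images, on which $d'$ is divisible by $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_essential}]
We use induction on $|\Pin|$. If $\Pin=\emptyset$, the algebra is Azumaya and $Z$ is \'etale over $Z^0$, by Theorem \ref{known}. So the local factors are matrix algebras over $\cO_x$. For $\mathbf{m}_1$ the algebra is $\C[f^{\pm1},\gamma_p]$, and $M_p\neq\pm1$ because $f$ is invertible. So \eqref{eq_poly} applies.

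In the remaining cases, consider \eqref{eq_exchange} at $A^{1/2}=1$. Since $f$ is invertible, $e^N$ or $\lambda^N$ is non-zero at $x$.

If $e^N(x)\neq0$, Lemma \ref{chart1} shows that the local factor is the tensor product of a local factor of $\rS(\bS')$ and one of $U$. By \eqref{eq_J}, the ideal $J$ of $U^0$ generates $J_p$. So Proposition \ref{prop_U} supplies the factor at $p$.

If $\lambda^N(x)\neq0$, then $M_p\neq\pm1$. The element $\lambda^N\in Z^0(\bS'')$ is a central unit with odd $d'$. So $\rS(\bS'')[\gamma_p]$ is the base change of its even part along an \'etale double cover of the Frobenius subalgebra, and the two algebras have the same local factors. By Lemma \ref{chart2}, our local factor is the tensor product of a local factor of $\rS(\bS'')$ and of \eqref{eq_poly}.

Finally let $p'\neq p$. Both isomorphisms preserve $\gamma_{p'}$. They also preserve $J_{p'}$: a bigon around $p'$ along a corner arc of the smaller surface gives homogeneous generators \eqref{eq_J} that are valid for both surfaces, and the isomorphisms only multiply them by units. The induction hypothesis for $\bS'$ or $\bS''$ completes the proof.
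\end{proof}

\section{Quantum moduli algebras and irreducible characters}\label{sec_irr}

Let $\Sigma=\Sigma_{g,n}$ with $n\geq1$ and $k:=2g+n-1\geq2$. Our aim is the following theorem.

\begin{theorem}\label{thm_irr}
The local factors of $\Sk(\Sigma)$ at an irreducible character are standard.
\end{theorem}

\subsection{Quantum moduli algebras}

Put one boundary edge on a boundary component $p_0$. Let $\cL$ be the unreduced stated skein algebra of this marked surface, and let $\beta\in\cL$ be its bad arc. The Frobenius image in $\cL$ is $\cO(R)$, where $R=\Hom(\pi_1\Sigma,\SL_2)\cong\SL_2^k$ \cite{KQ}. The algebra $\cL$ is the quantum graph algebra of the surface \cite{Fa,Ko3}. We recall four facts about it, writing all actions on the left.

\begin{enumerate}
\item[(Q1)] (\cite{Ko3}, see \cite[Theorem 8.8]{KK1}) $\cL$ is graded by the sum of the states and is free over $\cO(R)$. As a graded $\cO(R)$-module it is isomorphic to $\Sk(\mathbf{m}_1)^{\otimes k}$.

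\item[(Q2)] (\cite{CL,KQ}) $\cL$ is an $\cO_q\SL_2$-comodule algebra with coinvariants $\Sk(\Sigma)$, and the coaction restricts to conjugation on $\cO(R)$. The small quantum group $\uu=U/(E^N,F^N,K^N-1)$ therefore acts on $\cL$, linearly over $\cO(R)$. Put $\cN:=\cL^\uu$. By the exact sequence $\cO(\SL_2)\to\cO_q\SL_2\to\uu^*$ of \cite[III.7]{BG}, the group $\SL_2$ acts rationally on $\cN$, with $\cN^{\SL_2}=\Sk(\Sigma)$. Weight $j$ for the diagonal torus $T$ means degree $Nj$. All degrees are even, so $-1$ acts trivially.

\item[(Q3)] (\cite{BR,GJS,BFR}) We have $\Sk(\mathbf{m}_1)[\beta^{-1}]\cong U$. Here $\beta$ is a multiple of $K^{\pm1}$, and the counit $\varepsilon$ is given by filling in the puncture. A collar of $p_0$ defines the quantum moment map $\mu:U\to\cL[\beta^{-1}]$, which satisfies
$$z\triangleright y=\sum\mu(z_{(1)})\,y\,\mu(Sz_{(2)}),\qquad \mu(\gamma)=\gamma_{p_0}.$$
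It sends $E^N$ and $F^N$ to the off-diagonal entries of $M_{p_0}$ times units, and one of $K^{\pm N}$ to a diagonal entry up to sign. So $\mu(J)$ generates $J_{p_0}$. We choose the sign of the grading so that $K$ acts by $q^{\deg}$.

\item[(Q4)] (\cite{CL,Ha,BH}) Let $V$ be the standard two-dimensional module. Assigning states to a tangle with $j$ endpoints, ordered by height, gives a $\uu$-linear map $V^{\otimes j}\to\cL$. Joining two consecutive endpoints amounts to precomposing with the coevaluation of $V$, and a returning arc gives the evaluation.
\end{enumerate}

\begin{lemma}\label{transfer}
If $\beta^N(\rho)\neq0$, the local factors of $\cL$ at $\rho\in R$ are standard for the punctures $p\neq p_0$.
\end{lemma}

\begin{proof}
Let $\bS^*$ be the surface with the given edge $a'$ and a second edge $a''$ on $p_0$. Let $f_1,f_2$ be its corner arcs. There is an embedding $\cL\subset\rS(\bS^*)$ compatible with $Fr$ \cite{LY}. Under it $\beta\doteq f_1f_2^{-1}$, for a suitable numbering \cite[proof of Lemma 8.11]{KK1}.

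A strand ending on $a''$ with state $+$ can be dragged to $a'$ along either corner and cut there. This gives two terms, each having a stated corner arc as a factor. For one of the two corners, these factors are an $f_i$ and the bad arc, which is zero. Repeating the move, we see that $\rS(\bS^*)$ is spanned by the subspaces $f_1^if_2^j\cL$. Its part of degree zero at $a''$ is therefore $\cL[\beta^{-1}]$.

The element $z:=(f_1f_2)^{(N+1)/2}f_1^{-N}$ is a central unit of degree one at $a''$. Hence $\rS(\bS^*)=\cL[\beta^{-1}][z^{\pm1}]$, and likewise $Z^0(\bS^*)=\cO(R)[\beta^{-N}][z^{\pm N}]$. Apply Theorem \ref{thm_essential} and set $z=1$.
\end{proof}

\subsection{A Morita equivalence}

Fix $\rho\in R$ with $\beta^N(\rho)\neq0$. Let $\cO$ be the completed local ring $\cO_\rho$ or one of its quotients, and put
$$\cL_\cO:=\cL\otimes_{\cO(R)}\cO,\qquad U_\cO:=U\otimes_{U^0}\cO,\qquad \Gamma:=\cL_\cO\otimes_\cO U_\cO^{op}.$$
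A $\Gamma$-module $\cM$ is a bimodule, and $U$ acts on it by $z\triangleright y=\sum\mu(z_{(1)})\,y\,Sz_{(2)}$. This action factors through $\uu$, because the Hopf subalgebra $U^0$ acts in the same way on both sides. The action map $\cL\otimes\cM\to\cM$ is $\uu$-linear. Moreover
\begin{equation}\label{eq_hom}
\Hom_\Gamma(\cL_\cO,\cM)=\{y\in\cM:\mu(z)y=yz\text{ for all }z\in U\}=\cM^\uu.
\end{equation}

\begin{lemma}\label{projective}
Suppose that the character of $\rho$ is not central. Then $\cL_\cO$ is a projective $\Gamma$-module. If $\cO$ is finite dimensional, the map $\cN\to\cL_\cO^\uu$ is onto.
\end{lemma}

\begin{proof}
By Kolchin's theorem there is a framed knot $C$ with $\tr\rho(C)\neq\pm2$. Then $\delta:=Fr(C)^2-4$ is a unit of $\cO$. It is obtained by threading along $C$ the polynomial
$$T_N(t)^2-4=(t^2-4)S_{N-1}(t)^2,$$
where $S_{N-1}$ is the Chebyshev polynomial of the second kind. So $\delta$ is a combination of links in which one component carries the Jones--Wenzl projector on $N-1$ strands. The image of this projector in $V^{\otimes(N-1)}$ is the Steinberg module $St$, which is projective over $\uu$.

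Open this component on the boundary edge. By (Q4), $\delta$ is the image of an invariant vector under a $\uu$-linear map $St\otimes St\to\cL$. The invariants of a projective module are the image of the left integral $\Lambda\in\uu$. Hence $\delta=\Lambda\triangleright y_0$ for some $y_0\in\cL$.

Let $\cM\to\cM'$ be a surjection of $\Gamma$-modules, or the map $\cL\to\cL_\cO$ with $\cO$ finite dimensional. Given an invariant $y'\in\cM'$, lift $\delta^{-1}y'$ to $y\in\cM$. Then $\Lambda\triangleright(y_0y)$ is invariant and maps to $(\Lambda\triangleright y_0)\delta^{-1}y'=y'$. By \eqref{eq_hom}, this proves both assertions.
\end{proof}

The next proof uses the Heisenberg quotient of the surface braid group, for which see \cite{BPS}.

\begin{lemma}\label{generator}
If $\rho$ is irreducible, every simple $\Gamma$-module $\cM$ has $\cM^\uu\neq0$.
\end{lemma}

\begin{proof}
The module $\cM$ is finite dimensional, and $\cO(R)$ acts on it through $\rho$. Put $H_j:=\Hom_\uu(V^{\otimes j},\cM)$.

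We first show that $H_j\neq0$ for some even $j$. Tensor a highest weight vector of $\cM$ with that of $V^{\otimes i}$. As $N$ is odd, we can choose an even $i$ for which the product has weight $q^{N-1}$. It then generates a copy of $St$. So $\Hom_\uu(St\otimes V^{\otimes i},\cM)\neq0$, and $H_{N-1+i}\neq0$.

The spaces $H_j$ form a module over the skein category of $\Sigma$, whose objects we place near the boundary edge. Indeed, take a tangle from $j$ points to $j'$ points and bend its ends to the edge. By (Q4) it gives a map $\tau:V^{\otimes j'}\otimes V^{\otimes j}\to\cL$. Let it send $\varphi\in H_j$ to the composite
$$V^{\otimes j'}\xrightarrow{1\otimes\mathrm{coev}}V^{\otimes j'}\otimes V^{\otimes j}\otimes V^{\otimes j}\xrightarrow{\tau\otimes\varphi}\cL\otimes\cM\to\cM.$$
By (Q4), this respects identities and composition. A simple closed curve $c$ away from the points acts through $\cL$. So $T_N(c)$ acts by the scalar $(-1)^{w(c)}\tr\rho(c)$.

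Let $j$ be the least even integer with $H_j\neq0$, and suppose that $j\geq2$. The framing of $\Sigma$ frames all braids, so the surface braid group $B_j(\Sigma)$ acts on $H_j$. A cap followed by a cup factors through $H_{j-2}=0$. By the Kauffman relation, the elementary braid $\sigma_1$ therefore acts by a scalar $A^{\pm1}$.

The quotient of $B_j(\Sigma)$ by the normal closure of $\sigma_1$ is $\pi_1(\operatorname{Sym}^j\Sigma)=H_1(\Sigma;\Z)$. So this normal closure contains all commutators, and it acts by powers of $A$. Since $N$ is odd and $A^N=1$, taking $N$-th powers defines a homomorphism $H_1(\Sigma;\Z)\to\operatorname{GL}(H_j)$. Let $\chi:H_1(\Sigma;\Z)\to\C^*$ be the character of a common eigenvector.

Let $c$ be a simple closed curve. Choose an annulus around it that contains exactly one of the $j$ points. Resolving the crossing of $c$ with the vertical strand gives $c=A\theta+A^{-1}\theta^{-1}$, where $\theta$ moves the point around $c$ with the tangent framing. Now $\theta$ differs from a braid of class $\pm[c]$ by $\pm w(c)$ framing twists, and a twist acts by $-A^3$. So $T_N(c)=\theta^N+\theta^{-N}$ has the eigenvalue $(-1)^{w(c)}(\chi(c)+\chi(c)^{-1})$.

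Thus $\tr\rho(c)=\chi(c)+\chi(c)^{-1}$ for all simple closed curves. These generate the ring of characters, so $\rho$ is reducible. This contradiction shows that $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_irr}]
Choose $\rho$ above $x$ with $M_{p_0}$ triangular, so that $\beta^N(\rho)\neq0$, and take $\cO=\cO_\rho$. By Lemmas \ref{projective} and \ref{generator}, $\cL_\cO$ is a projective generator of the category of $\Gamma$-modules. By \eqref{eq_hom}, $\Gamma$ is then Morita equivalent over $\cO$ to $\cL_\cO^\uu=\cN\otimes\cO$. The central element $1\otimes\gamma$ corresponds to $\gamma_{p_0}$. By Lemma \ref{transfer}, Proposition \ref{prop_U} and (Q3), the local factors of $\cN\otimes\cO$ are standard for the set of all punctures.

Over the irreducible characters, $R\to X$ is a principal $\operatorname{PGL}_2$-bundle. By (Q2) and descent, $\cN$ is there the pull-back of $\Sk(\Sigma)$. A formal section $\cO_\rho\to\cO_x$ therefore exhibits $\Sk(\Sigma)\otimes\cO_x$ as a base change of $\cN\otimes\cO_\rho$.
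\end{proof}

\section{Representations over reducible characters}\label{sec_red}

This section proves Theorem \ref{main2}.

\subsection{Diagonal representations}

We keep the notation of Section \ref{sec_irr} and assume that $k\geq4$, that is, $2g-2+n\geq3$. Let $\mathbb{T}\subset R$ be the torus of diagonal representations. The function $\beta^N$ does not vanish on it. Let $\mathbb{T}^\circ$ be the dense open subset where $\rho$ is not central and, if $n\geq2$, no $M_p$ equals $\pm1$.

Fix $\rho\in\mathbb{T}^\circ$ and a point $\hx=(x,(h_p)_p)$ above its character. Write $h:=h_{p_0}$. The punctures $p\neq p_0$ are not critical. By Lemma \ref{transfer}, the fiber of $\cL$ at $(\rho,(h_p)_{p\neq p_0})$ is a graded matrix algebra. So it is $\End(W)$ for a graded space $W$, unique up to a shift.

Through $\mu$, the space $W$ is a graded module over $U_\rho:=U/(E^N,F^N,K^N-K^N(\rho))$. The element $K$ acts on it by $\kappa q^{\deg}$ for a scalar $\kappa$. We only consider graded modules on which $K$ acts by this formula, and $\langle j\rangle$ denotes the shift by $j\in N\Z$. The following facts are standard, and can be read off from the proof of Proposition \ref{prop_U}.
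\begin{itemize}
\item $U_\rho$ is self-injective. For each $w\in\Z$ there is one graded simple module $L$ with lowest degree $w$. Its degrees are $w,w+2,\dots,w+2d-2$, where $d=\dim L$.
\item If the value of $\gamma$ on $L$ is not critical, then $d=N$ and $L$ is its own projective cover $P(L)$.
\item Otherwise $d<N$, and there is a simple module $L'$ with the same value of $\gamma$ and with degrees $w+2d,\dots,w+2N-2$. The Loewy layers of $P(L)$ are $L$, then $L'\oplus L'\langle-2N\rangle$, then $L$.
\end{itemize}
Write $[N]:=t^{N-1}+t^{N-3}+\dots+t^{1-N}$.

\begin{lemma}\label{character}
After a shift, $W$ has graded dimension $N^g[N]^k$. It is a projective $U_\rho$-module. The multiplicity of $P(L)$ in $W$ is the sum of the coefficients of $N^g[N]^{k-2}$ at the degrees of $L$.
\end{lemma}

\begin{proof}
By (Q3), the fiber of $\Sk(\mathbf{m}_1)$ at a diagonal matrix has the basis $E^iF^jK^s$ with $0\leq i,j,s<N$. So its graded dimension is $N[N]^2$. By (Q1), the fiber of $\cL$ at $\rho$ has graded dimension $N^k[N]^{2k}$.

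The pairs $(\rho,(h_p)_{p\neq p_0})$ form an \'etale cover of $\mathbb{T}^\circ$ of degree $N^{n-1}$. It is obtained by taking $N$-th roots of $n-1$ independent coordinates of $\mathbb{T}$, so it is connected. The algebras $\End(W)$ form a graded vector bundle over this cover. Each of them therefore has graded dimension $N^{2g}[N]^{2k}$.

If $Q(t)$ is the graded dimension of $W$, this says that $Q(t)Q(t^{-1})=N^{2g}[N]^{2k}$. So the non-zero roots of $Q$ lie on the unit circle. As $Q$ is real, a root and its inverse have the same multiplicity. Hence $Q=N^g[N]^k$ up to a power of $t$.

By Lemma \ref{projective}, $W\otimes W^*$ is projective over $\End(W)\otimes U_\rho^{op}$. So $W^*$ is projective, and so is $W$ by self-injectivity. If $L$ has lowest degree $w$, then $P(L)$ has top degree $w+2N-2$. Hence a graded projective module is determined by its graded dimension.

Let $\Pi_w$ be the graded projective module that represents $M\mapsto M_w$. Its graded dimension is $t^w[N]^2$, and it contains $P(L)$ with multiplicity $\dim L_w$. It follows that $W\cong\bigoplus_w\Pi_w^{\oplus n_w}$, where $\sum_w n_wt^w=N^g[N]^{k-2}$.
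\end{proof}

The subspace of $T_\rho R$ of weight $2$ has dimension $k$, and it meets the tangent space of the orbit in a line. We choose a subspace $\mathfrak{n}$ of it that does not contain this line, as follows.
\begin{enumerate}
\item[(a)] If $h$ is not critical, we take $\dim\mathfrak{n}=k-1$.
\item[(b)] If $h$ is critical, which forces $n=1$, we take $\dim\mathfrak{n}=k-2$ and $\mathfrak{n}\subset\ker dM_{p_0}$. This is possible because the weight $2$ part of $\mathfrak{sl}_2$ is a line.
\end{enumerate}
Let $Y\subset R$ be the $T$-stable subscheme at $\rho$ with ring $\cO_Y=\C\oplus\mathfrak{n}^*$. The square-zero ideal $\mathfrak{n}^*$ is homogeneous of degree $\pm2N$. Let $W_h\subset W$ be the generalized $h$-eigenspace of $\gamma$.

\begin{lemma}\label{quotient}
$\Sk(\Sigma)$ surjects onto the degree zero part $\mathscr{Q}$ of $\cO_Y\otimes\End_U(W_h)$.
\end{lemma}

\begin{proof}
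The orbit of $\rho$ is closed and its stabilizer is $T$. The map $\SL_2\times^TY\to R$ is finite, and it is injective on points and on tangent vectors. So it is a closed immersion. Since $\SL_2$ is reductive, $\Sk(\Sigma)=\cN^{\SL_2}$ surjects onto $(\cN\otimes\cO_Y)^T$. By Lemma \ref{projective}, it then surjects onto the degree zero part of $\cL_{\cO_Y}^\uu$, the centralizer of $\mu(U)$.

Lifting homogeneous matrix units, we write the factor of $\cL_{\cO_Y}$ at $(h_p)_{p\neq p_0}$ as $\End_{\cO_Y}(W_Y)$, with $W_Y$ graded and free. The factor of $U_{\cO_Y}$ at $h$ is isomorphic, as a graded algebra, to the tensor product of $\cO_Y$ with the factor of $U_\rho$ at $h$. In case (a) this holds because it is a matrix algebra over $\cO_Y$. In case (b) it holds because $M_{p_0}$ is constant on $Y$.

By Lemma \ref{projective}, the dual of $W_Y$ is a projective $U_{\cO_Y}$-module. A graded projective module is determined by its reduction modulo the nilpotent ideal $\mathfrak{n}^*$. So the part of $W_Y$ at $h$ is $\cO_Y\otimes W_h$, and its commutant is $\cO_Y\otimes\End_U(W_h)$.
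\end{proof}

\begin{lemma}\label{closing}
Let $n=1$ and $h=-q-q^{-1}$. Then $\Sk(\Sigma_{g,0})$ surjects onto the degree zero part of $\cO_Y\otimes\End(W^U)$.
\end{lemma}

\begin{proof}
The restriction $\End_U(W_h)\to\End(W^U)$ is onto, because $W_h$ is injective. By Lemma \ref{quotient}, it is enough to show that the kernel of $\Sk(\Sigma_{g,1})\to\Sk(\Sigma_{g,0})$ kills $W_Y^U=\cO_Y\otimes W^U$.

This kernel is spanned by the differences $D'-D$, where $D'$ comes from $D$ by sliding a strand over the added disc. The new strand runs around $p_0$. Lower it beneath the rest of the diagram and cut both of its ends on the boundary edge. This gives $D'=\sum y_{ij}\,\mu(\alpha_{ij})$, where $y_{ij}\in\cL$ and the $\alpha_{ij}$ are the stated corner arcs of $\mathbf{m}_1$. Replacing the corner arc by the returning arc with the same ends gives $D=\sum y_{ij}\,\varepsilon(\alpha_{ij})$. So $D'-D\in\cL\,\mu(\ker\varepsilon)$.
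\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
Since $\cC_{\hx}\subset\overline{\cC}_{\hx}$, it suffices to treat $\cC_{\hx}$. By Theorem \ref{known}(1), $\mathbb{T}\times_X\widehat X$ is finite and flat over $\mathbb{T}$. So each of its components dominates $\mathbb{T}$. By Lemma \ref{closed}, we may assume that $x$ is the character of some $\rho\in\mathbb{T}^\circ$. For a closed surface we use the torus $\mathbb{T}$ of $\Sigma_{g,1}$.

Take an ungraded simple $U_\rho$-module of dimension $d$. It has gradings by even degrees, and these differ by the shifts in $2N\Z$. The exponents of $[N]^{k-2}$ are $(k-2)(N-1)+1$ consecutive even integers. So a string of $d$ consecutive even integers meets them in $(k-2)(N-1)+d$ consecutive positions. Suppose that
\begin{equation}\label{eq_count}
(k-2)(N-1)+d\geq2N.
\end{equation}
Then, by Lemma \ref{character}, the module has a grading $L$ such that both $P(L)$ and $P(L\langle2N\rangle)$ are summands of $W$. These give two vertices in the quiver of $\mathscr{Q}$. They are joined by at least $\dim\mathfrak{n}$ parallel arrows, as one sees after dividing $\End_U(W_h)$ by its radical.

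\textit{Case $n\geq1$, $h$ not critical.} Here $d=N$ and $k\geq4$, so \eqref{eq_count} holds. We get $k-1\geq3$ parallel arrows.

\textit{Case $n=1$, $h$ critical.} The two simple modules at $h$ have dimensions that add up to $N$. So one of them has $d\geq2$, and \eqref{eq_count} holds. We get $k-2\geq2$ parallel arrows. The degrees of $L'$ lie between those of $L$ and those of $L\langle2N\rangle$, so $P(L')$ is also a summand of $W$. By the Loewy structure, $L'$ is joined to each of the two vertices by arrows in both directions. This is already visible in the quotient $\mathfrak{n}^*=0$. So the quiver contains $\bullet\leftarrow\bullet\rightrightarrows\bullet$.

\textit{Case $n=0$, $g\geq3$.} Use the algebra of Lemma \ref{closing} and the trivial module. Here $k=2g\geq6$ and $d=1$, so \eqref{eq_count} holds. Thus $W^U$ is non-zero in two degrees that differ by $2N$. We get $k-2\geq4$ parallel arrows.

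In each case we have found a connected bipartite subquiver that is neither Dynkin nor Euclidean. So the skein algebra has a quotient that is Morita equivalent to the wild path algebra of this subquiver. The center of this quotient is $\C$. Hence $Z$ acts on it by a character, which is $\hx$ by construction.
\end{proof}

\begin{remark}\label{remark_check}
Since this result conflicts with \cite{KK2}, we record a check that is not used elsewhere. The oriented state sum for the Kauffman bracket gives a morphism from $\Sk(\Sigma_{g,n})$, $n\geq1$, to the quantum torus of $H_1(\Sigma;\Z)$. It sends a simple curve $c$ to $(-q)^{w(c)}[c]+(-q)^{-w(c)}[-c]$. It descends to the closed surface when $N$ divides $g-1$. This quantum torus has PI-degree $N^g$. So in these cases every reducible character carries a module of dimension $N^g$, which is less than $N^{3g-3+n}$ when $2g-2+n\geq3$.
\end{remark}

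\subsection{Surfaces of genus one and two}

\begin{lemma}\label{idempotent}
Let $2g-2+n>0$ and let $\hx$ lie above a central character. Let $\mathscr{A}$ and $\widehat Z$ be the completions of $\Sk(\Sigma_{g,n})$ and $Z$ at $\hx$. If $\widehat Z$ is a normal domain, then $\mathscr{A}$ has an idempotent $\epsilon$ with $\epsilon\mathscr{A}\epsilon=\widehat Z\epsilon\cong\widehat Z$.
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_s$ be the curves of a pants decomposition, so that the PI-degree is $N^s$. The monomials in the $c_i$ with exponents less than $N$ are linearly independent over $Z$ \cite{FKL2}. So $Z[c_1,\dots,c_s]$ is defined by the relations $T_N(c_i)=Fr(c_i)$, and it is generically a maximal \'etale subalgebra.

At a central character $Fr(c_i)=\pm2$, and $\pm2$ is a simple root of $T_N\mp2$. By Hensel's lemma, $\widehat Z[c_1,\dots,c_s]$ has a direct factor $\widehat Z\epsilon\cong\widehat Z$. The idempotent $\epsilon$ has generic rank one. So $\epsilon\mathscr{A}\epsilon$ is a finite birational extension of $\widehat Z$, and it equals $\widehat Z\epsilon$ by normality.
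\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
Take $(g,n)=(2,1)$, so $k=4$, and let $\rho\in\mathbb{T}^\circ$. We first show that $\kappa=1$ for the grading of Lemma \ref{character}. The boundary has odd winding number and trivial holonomy. So $T_N(\gamma_{p_0})=-2$ at $\rho$, and $\kappa^N=1$ by \eqref{eq_center}. By continuity, $\kappa$ is constant on $\mathbb{T}^\circ$.

On the top degree part of $\End(W)$, left and right multiplication by $K$ are the scalars $\kappa q^{k(N-1)}$ and $\kappa q^{-k(N-1)}$. Reversing heights defines an antilinear anti-automorphism of $\cL$ \cite{Le}, which preserves the grading and $\cO(R)$. It multiplies $\beta\doteq f_1f_2^{-1}$ by a scalar and is compatible with $\varepsilon$, so it fixes $K$. Hence the two scalars are complex conjugate. So $\kappa$ is real, and $\kappa=1$.

The graded trivial modules therefore have degrees in $N\Z$. The only exponent of $N^2[N]^2$ in $N\Z$ is $0$, with coefficient $N^3$. By Lemmas \ref{character} and \ref{closing}, $\Sk(\Sigma_{2,0})$ surjects onto $\End(W^U)=\Mat_{N^3}(\C)$. So the non-central reducible characters are Azumaya, as are the irreducible ones.

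The Witten--Reshetikhin--Turaev module \cite{BHMV} has dimension $(N^3-N)/24<N^3$, so some point is not Azumaya. The group $H^1(\Sigma;\Z/2)$ acts on the skein algebra and permutes the central characters transitively. So the non-Azumaya points are exactly the central characters.

Let $x$ be central. The variety $X$ is normal of dimension $6$ \cite{BS}, so Lemma \ref{idempotent} applies, with $\widehat Z=\cO_x$. Replace $\mathscr{A}$ by its basic algebra, with unit $\epsilon+\epsilon'$. Then $\epsilon'\neq0$, since $x$ is not Azumaya. Put $P:=\epsilon'\mathscr{A}\epsilon$ and $P':=\epsilon\mathscr{A}\epsilon'$. The product $P'\times P\to\cO_x$ takes values in the maximal ideal $\mm$. On the punctured spectrum $\mathscr{A}$ is Azumaya, so there $P$ and $P'$ are dual vector bundles of some rank $r\geq1$.

We now use Grassmannians of quotient modules, as in \cite{HZ}. Let $\widetilde X$ be the closure of the punctured spectrum in the Grassmannian of rank $r$ quotients of $P$, and let $\mathcal{Q}$ be the tautological quotient. The bundle $\cO_{\widetilde X}\oplus\mathcal{Q}$ is the pull-back of $\mathscr{A}\epsilon$ modulo torsion. So it is a family of $\mathscr{A}$-modules, and the closed fiber of $\widetilde X$ parametrizes distinct quotients $M$ of $\mathscr{A}\epsilon/\mm\mathscr{A}\epsilon$. Each $M$ has a simple top, so it is indecomposable. The kernel of $\mathscr{A}\epsilon\to M$ is the annihilator of the line $\epsilon M$, so these modules are pairwise non-isomorphic.

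Suppose that $\cC_{\hx}$ is not wild. By Drozd's theorem, its indecomposable objects of a given dimension lie in finitely many families with at most one parameter. So the closed fiber has dimension at most one. Two general elements $s_1,s_2\in\bigwedge^rP$ then generate $\det\mathcal{Q}$ on the closed fiber, and by properness on all of $\widetilde X$. Thus they generate $\bigwedge^rP$ on the punctured spectrum. The same argument for right modules gives $s_1',s_2'\in\bigwedge^rP'$. The four determinant pairings of $s_i'$ with $s_j$ lie in $\mm$ and have no common zero on the punctured spectrum. Since $\dim\cO_x=6$, this contradicts Krull's height theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(3)]
By \cite{FG}, $\Sk(\Sigma_{1,0})$ is the ring of invariants of the quantum torus $uv=qvu$ under $(u,v)\mapsto(u^{-1},v^{-1})$. The quantum torus is Azumaya over $\C[u^{\pm N},v^{\pm N}]$. So the invariants are Azumaya at the free orbits, which are the non-central characters.

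At a fixed point, divide $u$ and $v$ by central $N$-th roots of $u^N$ and $v^N$. This writes the completion as $\Mat_N(\C)\otimes\C[[s,t]]$. The involution acts on the first factor by conjugation by a non-scalar matrix of order two, and it negates $s$ and $t$. So the invariants are Morita equivalent to $\C[[s,t]]\rtimes\Z/2$. The quotient of this algebra by the maximal ideal of its center is $\mathscr{B}_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(4)]
By \cite{Yu}, a point above a reducible character of $\Sigma_{1,1}$ fails to be Azumaya exactly when $x$ is central and $p$ is critical. At the other points the completion is a matrix algebra over \eqref{eq_poly}, which gives the first two cases.

Consider the last case. There are three curves $c_1,c_2,c_3$ whose ordered monomials form a basis \cite{BP}, and $Z^0$ is the polynomial ring in the $T_N(c_i)$. So the completion $\mathscr{A}$ is free over $\cO_x$. In trace coordinates we have $\tr M_p-2=x_1^2+x_2^2+x_3^2-x_1x_2x_3-4$. This function has a non-degenerate critical point at each central character. So $\delta_p=c^2-4ab$ for some coordinates $a,b,c$ of $\cO_x$, and $\widehat Z$ is the three-dimensional ordinary double point.

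Take $\epsilon$ as in Lemma \ref{idempotent}. The map $\mathscr{A}\to\End_{\widehat Z}(\mathscr{A}\epsilon)$ is a map of reflexive modules which is bijective off the closed point, so it is bijective. By \cite{Kn}, the indecomposable maximal Cohen--Macaulay $\widehat Z$-modules are $\widehat Z$, $I$ and $I^{-1}$, where $I$ generates the class group $\Z$. So $\mathscr{A}\epsilon$ is a sum of such modules, and it contains $\widehat Z$.

It cannot contain both $I$ and $I^{-1}$, since $\Hom(I^{-1},I)$ is not Cohen--Macaulay. It contains one of them, since $\mathscr{A}$ is not Azumaya. So $\mathscr{A}$ is Morita equivalent over $\widehat Z$ to $\End(\widehat Z\oplus I)$. The same argument applies to $\mathscr{C}(a,b,c)$, with $\epsilon=(1+\zeta)/2$; this algebra has center $\widehat Z$ and is Azumaya exactly off the closed point \cite{LBS}. Hence $\mathscr{A}$ is Morita equivalent to $\mathscr{C}(a,b,c)$ over $\cO_x$.

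In all three cases the completion is thus of the form \eqref{eq_standard}. Its blocks are computed in the next section.
\end{proof}

\section{Classification of weight and semi-weight representations}\label{sec_final}

\begin{proof}[Proof of Theorem \ref{main}]
The completion at $\hx$ is standard. This is Theorem \ref{thm_essential} for essential surfaces, Theorem \ref{thm_irr} for unmarked surfaces with boundary, and Theorem \ref{known}(3) for closed surfaces. Together with Lemma \ref{transversal}, this proves (1).

The objects of $\overline{\cC}_{\hx}$ are the modules over the completion that are killed by the maximal ideal of $\cO_x$. Modulo this ideal, \eqref{eq_standard} becomes $\mathscr{B}^{\otimes m}\otimes\mathscr{D}^{\otimes l}$.

For $p\in\Pin_2$, the element $t_p:=\zeta(\xi\eta-\eta\xi)$ of the factor at $p$ is central, and $t_p^2=c_p^2-4a_pb_p$. The square-free monomials in the $t_p$, for $p\in\Pin_1\sqcup\Pin_2$, span the center of \eqref{eq_standard} over the fraction field of $\cO_x$. They are part of an $\cO_x$-basis, so they span the center over $\cO_x$.

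A Morita equivalence identifies the centers. So the objects of $\cC_{\hx}$ are those objects of $\overline{\cC}_{\hx}$ that are killed by all the $t_p$. These are the $\mathscr{B}_0^{\otimes m}$-modules. This proves (2), and Proposition \ref{type} gives (3) and (4).

The algebra $\mathscr{B}^{\otimes m}\otimes\mathscr{D}^{\otimes l}$ is basic with $2^m$ vertices. If $m=0$, the completion is a matrix algebra over its center, and this center is a power series ring. If $m>0$, there are several simple modules at $\hx$, and the equations $t_p^2=c_p^2-4a_pb_p$ make the center singular. This proves (5).
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
With at most one inner puncture we always have $2m+l\leq2$. Suppose that there are two inner punctures $p_1,p_2$. Choose a homomorphism $H_1(\Sigma;\Z)\to\C$ that vanishes on $\gamma_{p_1}$ and on no other boundary component. View it as a unipotent local system. With generic vectors at the marked points, no corner arc vanishes, so we get a point of $X$. Choosing critical values for $h_{p_1}$ and $h_{p_2}$ gives $2m+l\geq3$.
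\end{proof}

\end{document}
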